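\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\kA{\mathcal A}\def\kB{\mathcal B}\def\kC{\mathcal C}
\def\kH{\mathcal H}\def\kJ{\mathcal J}\def\kK{\mathcal K}
\def\kO{\mathcal O}\def\kQ{\mathcal Q}\def\kT{\mathcal T}
\def\sF{\mathsf F}\def\gM{\mathfrak m}\def\La{\Lambda}
\def\Db{\mathsf D^b}\def\Dsg{\mathsf D_{\mathrm{sg}}}
\def\op{^{\mathrm{op}}}
\def\gnr#1{\langle #1\rangle}
\DeclareMathOperator{\per}{\mathsf{Perf}}
\DeclareMathOperator{\gdim}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sHom}{\mathcal H\!\mathit{om}}
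\DeclareMathOperator{\sExt}{\mathcal E\!\mathit{xt}}
\DeclareMathOperator{\sEnd}{\mathcal E\!\mathit{nd}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal bounds for resolutions of non-commutative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban, Drozd and Gavran resolved a rational non-commutative curve of level $n$ by a quasi-hereditary algebra. They bounded both the global dimension of this algebra and the Rouquier dimension of the curve by $2n+1$. We show that, for every $n\ge1$, the optimal bounds are $n+1$ and $n$, respectively. The second bound holds in any genus and over any field. In both bounds the level can be replaced by a Loewy length, which may be much smaller. Optimality follows from a lower bound for the global dimension of an arbitrary finite dimensional resolution of a curve with a Gorenstein singular point.
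\end{abstract}

\keywords{Non-commutative curves, categorical resolutions, quasi-hereditary algebras, Rouquier dimension}

\maketitle

\section{Introduction}

Let $(X,\kA)$ be a non-commutative curve and $\Db\kA$ be the bounded derived category of coherent $\kA$-modules. If we repeatedly replace the non-hereditary stalks of $\kA$ by the endomorphism rings of their radicals, we reach a hereditary curve. The number $n$ of steps is the \emph{level} of $\kA$. Following an idea of \citet{ko}, \citet{bdg} attached to this chain a resolution $\kB$ of $\kA$ with $\gdim\kB\le2n$. For a rational projective curve over an algebraically closed field they found a quasi-hereditary algebra $\La$ with $\Db\kB\simeq\Db\La$ and proved that
\[
 \gdim\La\le2n+1,\qquad \dim\Db\kA\le2n+1,
\]
where $\dim$ is the Rouquier dimension.%
\footnote{See \citep[Theorems 8.2, 8.5 and Corollary 8.6]{bdg}. The corollary is stated for perfect complexes. We read it as a statement about $\Db\kA$, the category in which its generator lies.}

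In this article we find the optimal form of these estimates. Let $n\ge1$.
\begin{enumerate}
\item The same algebra $\La$ satisfies $\gdim\La\le n+1$, see Theorem~\ref{tilt}.
\item We have $\dim\Db\kA\le n$. Rationality is not needed here: $X$ may be any curve of finite type over any field, or any affine excellent curve, see Theorem~\ref{rou}.
\item Both bounds are attained, for every $n$, by a union $X_n$ of $2^n$ concurrent lines. Moreover, no other construction can do better. \emph{Every} finite dimensional algebra $\La$ such that $\per X_n$ embeds into $\Db\La$ has global dimension at least $n+1$, see Theorem~\ref{sharp}.
\end{enumerate}
If another chain of over-rings is used, the level can be replaced in (1) and (2) by an invariant $\ell(\kA)\le n$. For a commutative curve it is the Loewy length of the quotient of $\kO_X$ by the conductor. There are curves with $\ell=2$ and arbitrarily large level (Example~\ref{ex}).

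Several improvements of the original estimates were already known. For commutative projective curves \citet{bdg2} proved that $\dim\Db X\le n+1$. The inequality of \citet[Theorem~3.7]{lo}, applied to the normalization and the conductor, gives $\ell+1$. For Backstr\"om rings, which correspond to $\ell\le 1$, \citet{dro} obtained the bound $2$. The value $1$ was found for smooth curves \citep{or}, orbifold curves \citep{bgr}, chains and cycles of projective lines \citep{bd2} and affine nodal curves \citep{lo}. For rational curves with nodes and cusps, (1) is due to \citet{bd}. The inequality $\gdim\kB\le n+1$, which we meet on the way, is essentially known from the work of \citet{iy} and \citet{le}. To bound $\gdim\La$ we need a refinement of it, since global dimension is not a derived invariant.

In the opposite direction, \citet{biko} showed that the singularity category $\Dsg$ of a complete intersection of codimension $c$ has dimension at least $c-1$. For $X_n$ this gives the lower bound $n-1$ in both problems. We close the two gaps by proving that
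\[
 \dim\Db X\ge\dim\Dsg(\kO_{X,x})+1,\qquad \gdim\La\ge\dim\Dsg(\kO_{X,x})+2
\]
for every Gorenstein singular point $x$ of a projective curve $X$ and every embedding $\per X\to\Db\La$ (Theorem~\ref{low}). The second inequality is an analogue, for arbitrary embeddings, of the estimate of the representation dimension due to \citet{rou1}.

In Section~\ref{s2} we fix notation and study radical chains of over-rings. Section~\ref{s3} treats the resolution defined by such a chain and the corresponding tilting complex. In Section~\ref{s4} we refine Orlov's construction of a generator on a smooth curve and deduce the upper bound for the Rouquier dimension. Section~\ref{s5} contains the lower bounds.

\section{Radical chains}\label{s2}

Recall that a \emph{non-commutative curve} $(X,\kA)$ consists of a separated, reduced, excellent noetherian scheme $X$ of pure dimension $1$ and a coherent torsion free $\kO_X$-algebra $\kA$ without nilpotent ideals. Let $\kK$ be the sheaf of total rings of fractions of $\kO_X$. An \emph{over-ring} of $\kA$ is a coherent subalgebra of the semi-simple algebra $\kK\kA$ which contains $\kA$. Modules are left and coherent unless otherwise stated.

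We use the following facts from \citep[Section~7]{bdg}. Every module is a quotient of a locally projective one. A torsion free module $M$ can be modified inside $\kK M$ by prescribing its stalks at finitely many closed points. If $\kH$ is a \emph{hereditary} curve, i.e.\ its stalks are hereditary rings, then $\Ext^2_\kH=0$, torsion free $\kH$-modules are locally projective, and the torsion part of any $\kH$-module splits off. So every object of $\Db\kH$ is a direct sum of shifts of torsion and torsion free modules.

For an object $G$ of a triangulated category, $\gnr G_1$ denotes the class of direct summands of finite sums of shifts of $G$. The class $\gnr G_{m+1}$ consists of direct summands of extensions of objects of $\gnr G_m$ by objects of $\gnr G_1$, and $\gnr G_0=0$. The \emph{dimension} of the category is the least $d\ge0$ such that it equals $\gnr G_{d+1}$ for some $G$ \citep{rou}.

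\begin{definition}
A \emph{radical chain} of length $n$ for $\kA$ is a chain of over-rings
\[
 \kA=\kA_0\subseteq\kA_1\subseteq\dots\subseteq\kA_n=\kH
\]
such that $\kH$ is hereditary and $\rad\kA_{i,x}$ is a left ideal of $\kA_{i+1,x}$ for every $i<n$ and every closed point $x$.%
\footnote{For commutative local rings such chains were considered by \citet{mo}.}
The least length of a radical chain is denoted by $\ell(\kA)$.
\end{definition}

In the \emph{K\"onig chain} of \citep{bdg} one has $\kA_{i+1,x}=\kA_{i,x}$ if this ring is hereditary, and $\kA_{i+1,x}=\{a\mid a\rad\kA_{i,x}\subseteq\rad\kA_{i,x}\}$ otherwise. It is a radical chain, so $\ell(\kA)$ does not exceed the level. We allow repetitions, so there are radical chains of every length $n\ge\ell(\kA)$.

Given a hereditary over-ring $\kH$, let $Z$ be the finite set of points where $\kA_x\ne\kH_x$. Let $\kJ\subseteq\kA$ be the ideal with the stalks $\rad\kA_x$ for $x\in Z$ and $\kA_x$ for $x\notin Z$.

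\begin{proposition}\label{loewy}
A radical chain of length $n$ from $\kA$ to $\kH$ exists if and only if $\kH\kJ^n\subseteq\kA$ and $\rad\kA_x\subseteq\rad\kH_x$ for all $x\in Z$.
\end{proposition}
\begin{proof}
The case $n=0$ is trivial. All verifications take place at a point $x\in Z$. We denote the stalks by $A_i,H,J$ and the maximal ideal of $\kO_{X,x}$ by $\gM$. A left ideal of $A_i$ lies in $\rad A_i$ if and only if some power of it lies in $\gM A_i$.

Let a radical chain be given and set $J_i=\rad A_i$. By this criterion $J_i\subseteq J_{i+1}$. As $J_{i+1}J_i\subseteq J_i$, we get
\[
 HJ^n\subseteq HJ_{n-1}\cdots J_0=J_{n-1}\cdots J_0\subseteq A_0 .
\]

Conversely, set $\kA_i=\kA+\kH\kJ^{n-i}$. These are over-rings with $\kA_0=\kA$ and $\kA_n=\kH$. For $i<n$ consider the ideal $I=J+HJ^{n-i}$ of $A_i$. The ring $A_i/I$ is a quotient of $A_0/J$, hence semi-simple. Moreover, $I\subseteq\rad H$, and a power of $\rad H$ lies in $\gM A_i$. Therefore, $I=\rad A_i$. Evidently, $A_{i+1}I\subseteq I$.
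\end{proof}

In particular, $\ell(\kO_X)$ is the least $n$ such that $\gM_x^n$ lies in the conductor at every closed point $x$.

\begin{example}\label{ex}
Let $m\ge1$ and let $R\subset k[t]$ be spanned by $1$, the even powers $t^j$ with $j\ge2m$ and all powers $t^j$ with $j\ge4m$. The conductor is $t^{4m}k[t]$, so $\ell(R)=2$. The next ring of the K\"onig chain is $k[t^2,t^{2m+1}]$, which has level $m$. So the level of $R$ is $m+1$.
\end{example}

\section{Resolutions and tilting}\label{s3}

\subsection{The resolution defined by a chain}

We fix a radical chain of length $n\ge1$ and set $\kB=\bigl(\sEnd_\kA\bigoplus_{i=0}^n\kA_i\bigr)\op$. For the K\"onig chain this is the K\"onig resolution of \citep{bdg}. It is the algebra of matrices $(a_{ij})_{0\le i,j\le n}$ with
\[
 a_{ij}\in\kA_{ij}=\{a\in\kK\kA\mid\kA_ia\subseteq\kA_j\}.
\]
Note that $\kA_{ij}\subseteq\kA_j$, with equality if $i\le j$. Let $e_0,\dots,e_n$ be the diagonal idempotents. As $e_0\kB e_0=\kA$, the curve $\kA$ is a minor of $\kB$. Hence its unbounded derived category is a bilocalization of that of $\kB$, and there is a full embedding $\per\kA\to\per\kB$ \citep[Theorem~4.5]{bdg}.

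We also have $e_n\kB e_n=\kH$. The functor $N\mapsto e_nN$ has the left and right adjoints
\[
 \sF E=\kB e_n\otimes_\kH E,\qquad \sF'E=\sHom_\kH(e_n\kB,E).
\]
They are exact and preserve torsion free modules, since $\kB e_n$ and $e_n\kB$ are locally projective over $\kH$. So the adjunctions pass to the derived categories. Both functors are fully faithful there, because $e_n\sF E\simeq E\simeq e_n\sF'E$.

For $i<n$ the sheaf $\kA_{i+1,i}$ is a two-sided ideal of $\kA_i$. It contains the radical at every closed point and equals $\kA_i$ outside $Z$. Thus $\bar\kA_i=\kA_i/\kA_{i+1,i}$ is a semi-simple algebra with finite support. If $j,k\le i<l$, then $\kA_{jl}\kA_{lk}=\kA_{lk}\subseteq\kA_{i+1,i}$. Therefore, taking the upper left block defines a homomorphism $\kB\to\operatorname{Mat}(i+1,\bar\kA_i)$. For an $\bar\kA_i$-module $S$ we denote by $\Delta_i(S)$ the resulting $\kB$-module of columns $(S,\dots,S,0,\dots,0)$ with $i+1$ copies of $S$. By semi-simplicity, $\Delta_i(S)\in\add\Delta_i(\bar\kA_i)$.

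Let $N$ be a torsion free $\kB$-module. The matrix units above the diagonal identify its components $N_j=e_jN$ with a chain $N_0\supseteq\dots\supseteq N_n$ in $\kK N_0$, and $\kB$ acts by matrix multiplication. Set
\[
 N^{(i)}=\kB(e_i+\dots+e_n)N=(N_i,\dots,N_i,N_{i+1},\dots,N_n).
\]
Since $\kA_{i+1,i}N_i\subseteq N_{i+1}$, we have
\begin{equation}\label{filt}
 N^{(0)}=N,\qquad N^{(i)}/N^{(i+1)}\simeq\Delta_i(N_i/N_{i+1}),\qquad N^{(n)}\simeq\sF N_n .
\end{equation}
For $N=\kB e_i$ with $i<n$ it gives an exact sequence
\begin{equation}\label{st}
 0\to(\kB e_i)^{(i+1)}\to\kB e_i\to\Delta_i(\bar\kA_i)\to0 .
\end{equation}

\begin{lemma}\label{van}
Let $M,N$ be $\kB$-modules. Set $q=n$ if $e_nM=0$ and $q=n+1$ otherwise. Then $\sExt^p_\kB(N,M)=0$ for $p>q$. If $N$ is torsion free, this also holds for $p=q$.
\end{lemma}
\begin{proof}
We prove by descending induction on $i$ that $\sExt^p_\kB(N^{(i)},M)=0$ for all torsion free $N$ and all $p\ge q-i$.

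The module $N^{(n)}\simeq\sF N_n$ is locally a direct summand of a sum of copies of $\kB e_n$. So $\sExt^p_\kB(N^{(n)},M)$ vanishes for $p\ge1$, and also for $p=0$ if $e_nM=0$.

Let $i<n$ and $p\ge q-i$. Then $p\ge1$, so by \eqref{st} the sheaf $\sExt^p_\kB(\Delta_i(\bar\kA_i),M)$ is a quotient of $\sExt^{p-1}_\kB((\kB e_i)^{(i+1)},M)$. The latter is zero by the induction hypothesis. Hence $\sExt^p_\kB(\Delta_i(S),M)=0$ for every $S$, and \eqref{filt} completes the induction.

The case $i=0$ is the claim for torsion free modules. For an arbitrary $N$ we apply it to the kernel of an epimorphism from a locally projective module onto $N$.
\end{proof}

Let $\kQ=\kB/\kB e_n\kB=\kB/\kB^{(n)}$. It is supported on $Z$, and we identify it with the artinian ring of its global sections. Recall that an ideal $\La e\La$ of an artinian ring $\La$, where $e^2=e$, is a \emph{heredity ideal} if $e\La e$ is semi-simple and $\La e\La$ is projective as a left (equivalently, right) module. A ring is \emph{quasi-hereditary} if it can be reduced to zero by successively factoring out heredity ideals. Such a ring has finite global dimension \citep{dr}.

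\begin{proposition}\label{res}
\begin{enumerate}
\item $\gdim\kB\le n+1$, and $\per\kB=\Db\kB$.
\item The ring $\kQ$ is quasi-hereditary.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{1.} By Lemma~\ref{van}, all stalks of $\kB$ have global dimension at most $n+1$. The sheaves $\sExt^p_\kB$ with $p\ge1$ have finite support, so $\Ext^p_\kB=H^0(X,\sExt^p_\kB)$ for $p\ge2$.

\textit{2.} For $i<n$ set $\kQ_i=\kB/\kB^{(i+1)}$. By \eqref{st}, $\kQ_ie_i\simeq\Delta_i(\bar\kA_i)$ and $e_i\kQ_ie_i\simeq\bar\kA_i$. By \eqref{filt}, the ideal $\kQ_ie_i\kQ_i=\kB^{(i)}/\kB^{(i+1)}$ belongs to $\add\kQ_ie_i$. So it is a heredity ideal.
\end{proof}

\subsection{The finite dimensional algebra}

Let $X$ be projective over a field $k$. Suppose that $\kH$ has a \emph{tilting bundle} $\kT$, i.e.\ a torsion free module with $\Ext^1_\kH(\kT,\kT)=0$ which generates $\Db\kH$ as a thick subcategory. This is so if $k$ is algebraically closed and $\kA$ is rational \citep[Theorem~7.11 and Corollary~7.12]{bdg}. As in that paper, we set
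\[
 \tilde\kT=\kQ[-1]\oplus\sF\kT,\qquad \La=(\End_{\Db\kB}\tilde\kT)\op .
\]
For the K\"onig chain of a rational curve, the first two claims below are contained in \citep[Theorem~8.5]{bdg}, and we prove them in the same way.

\begin{theorem}\label{tilt}
\begin{enumerate}
\item The finite dimensional algebra $\La$ is quasi-hereditary.
\item The functor $\RHom_\kB(\tilde\kT,-)$ is an equivalence $\Db\kB\simeq\Db\La$. In particular, there is a full embedding $\per\kA\to\Db\La$.
\item $\gdim\La\le n+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have a locally projective resolution $0\to\sF(e_n\kB)\to\kB\to\kQ\to0$. Therefore, if $Y\in\Db\kB$ and $e_nY=0$, then
\begin{equation}\label{orth}
 \RHom_\kB(\sF\kT,Y)=0,\qquad \RHom_\kB(\kQ,Y)\simeq\mathrm R\Gamma(X,Y).
\end{equation}
This applies to $Y=\kQ$. Further, $\Ext^p_\kB(\kQ,\sF\kT)=H^0(X,\sExt^p_\kB(\kQ,\sF\kT))$. This group vanishes for $p>1$ by the same resolution, and for $p=0$ since $\sF\kT$ is torsion free. Hence $\Hom(\tilde\kT,\tilde\kT[p])=0$ for $p\ne0$, and $\La$ is a triangular matrix algebra with the diagonal blocks $\kQ$ and $(\End_\kH\kT)\op$.

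\textit{1.} We can suppose that the indecomposable summands of $\kT$ are pairwise non-isomorphic. Their endomorphism rings are division rings, and there are no cycles of non-zero morphisms between distinct summands. This is \citep[Lemma~4.1 and Corollary~4.2]{hr}, whose proof is valid in every Hom-finite hereditary abelian category. Choose a summand without non-zero morphisms to the others, and let $f\in\La$ be its idempotent. By \eqref{orth}, $f\La=f\La f$ is a simple projective right module. Hence $\La f\La$ is a heredity ideal, and $\La/\La f\La\simeq(1-f)\La(1-f)$. Removing all summands of $\kT$ in this way, we arrive at the quasi-hereditary ring $\kQ$.

\textit{2.} For $Y\in\Db\kB$ the cohomologies of the cone of $\sF(e_nY)\to Y$ are $\kQ$-modules. As $\gdim\kQ<\infty$, this cone lies in the thick subcategory generated by $\kQ$. The object $\sF(e_nY)$ lies in the one generated by $\sF\kT$. So $\tilde\kT$ is a tilting complex and $\Db\kB\simeq\per\La=\Db\La$.

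\textit{3.} Let $Y\in\Db\kB$ correspond to a simple $\La$-module. As $\La$ is triangular, there are two cases.

(a) $\RHom_\kB(\sF\kT,Y)=0$. Then $e_nY=0$, so \eqref{orth} shows that $Y\simeq M[-1]$ for a $\kQ$-module $M$.

(b) $\RHom_\kB(\kQ,Y)=0$. Since $e_n\kQ=0$, the adjunction morphism $Y\to\sF'(e_nY)$ becomes invertible after applying $\RHom_\kB(\tilde\kT,-)$. So it is an isomorphism. Hence $e_nY$ is indecomposable and $Y\simeq\sF'E[m]$ for an indecomposable $\kH$-module $E$ with $\Ext^m_\kH(\kT,E)\ne0$. Thus $m\in\{0,1\}$. If $m=1$, then $E$ is torsion free, because $\Ext^1_\kH(\kT,-)$ vanishes on torsion modules.

Let $Y,Y'$ be two such objects and $p\ge n+2\ge3$. We have to show that $\Hom(Y,Y'[p])=0$. If $Y'=\sF'E'[m']$ is of type (b), this group equals $\Hom(e_nY,E'[m'+p])$. It is zero, since $e_nY$ is either $0$ or $E[m]$, and $p+m'-m\ge2$. If $Y'=M'[-1]$ is of type (a), this group is one of
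\[
 \Ext^p_\kB(M,M'),\qquad\Ext^{p-1}_\kB(\sF'E,M'),\qquad\Ext^{p-2}_\kB(\sF'E,M'),
\]
and in the last case $\sF'E$ is torsion free. As $M'$ has finite support, these groups are the global sections of the corresponding sheaves $\sExt$. As $e_nM'=0$, they vanish by Lemma~\ref{van}.
\end{proof}

\section{Rouquier dimension}\label{s4}

\subsection{Hereditary curves}

In this subsection $(X,\kH)$ is a hereditary curve, and $X$ is either affine or projective over a field. The first lemma is a non-commutative version of the main step of \citep{or}, which is called the uniform presentation property in \citep{kp}. We derive it from Castelnuovo--Mumford regularity, without using semistability.

\begin{lemma}\label{pres}
There is a torsion free $\kH$-module $V$ such that every $\kH$-module $E$ fits into exact sequences
\begin{gather*}
 0\to E^+\to E\to E^-\to0,\\
 V_1\to V_0\to E^+\to0,\qquad 0\to E^-\to V^0\to V^1
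\end{gather*}
with $V_0,V_1,V^0,V^1\in\add V$. In particular, $E^-=0$ if $E$ is torsion.
\end{lemma}
\begin{proof}
If $X$ is affine, take $V=\kH$ and $E^+=E$. Let $X$ be projective and $\kO_X(1)$ be very ample. Call a module $M$ \emph{regular} if $H^1(M(-1))=0$. Such a module is generated by global sections, and the maps $H^0(\kO_X(m))\otimes H^0(M)\to H^0(M(m))$ are surjective for $m\ge0$ \citep[Lecture~14]{mu}. The class of regular modules contains all torsion modules and is closed under quotients and extensions.

Fix $c\ge0$ with $H^1(\kH(c))=0$. Let $M$ be regular and $K$ be the kernel of the epimorphism $\kH\otimes H^0(M)\to M$. After twisting by $c$ this epimorphism is surjective on global sections, so $H^1(K(c))=0$. Thus $K(c+1)$ is regular, and we obtain an exact sequence
\begin{equation}\label{reg}
 \kH(-c-1)^a\to\kH^b\to M\to0 .
\end{equation}
The same is true for regular right modules.

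Let $E^+$ be a maximal regular submodule of $E$. Then $E^-=E/E^+$ has no non-zero regular submodules. So it is torsion free and, as $\kH(c+1)$ is regular, $H^0(E^-(-c-1))=0$. Let $\omega_X$ be the dualizing sheaf. The functor $M^*=\sHom_{\kO_X}(M,\omega_X)$ is a duality between torsion free left and right $\kH$-modules. By Serre duality, $(E^-)^*(c+2)$ is regular. Dualizing its presentation \eqref{reg}, we get an exact sequence
\[
 0\to E^-\to\kH^*(c+2)^b\to\kH^*(2c+3)^a .
\]
So we can take $V=\kH\oplus\kH(-c-1)\oplus\kH^*(c+2)\oplus\kH^*(2c+3)$.
\end{proof}

Let $D$ be an effective Cartier divisor on $X$. For a module or a complex $E$ we denote by $\sigma_E:E\to E(D)$ the natural morphism. The triangle below is modelled on that of \citep{or}. The additional property is the factorization through $\sigma_E$, which will save one cone in the singular case.

\begin{proposition}\label{div}
There is an $\kH$-module $G$ with the following property. For every $E\in\Db\kH$ there are a split monomorphism $\iota:E\to E'$ and an exact triangle
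\[
 U\longrightarrow E'\stackrel{\beta}{\longrightarrow}W\longrightarrow U[1]
\]
such that $U,W\in\gnr G_1$ and $\beta\iota$ factors through $\sigma_E$.
\end{proposition}
\begin{proof}
The artinian ring $\kH/\kH(-D)$ is a product of proper quotients of hereditary noetherian prime rings. So it is serial and has finitely many indecomposable modules \citep{eg}. Let $G$ be the direct sum of these modules, of $V$ and of $V(D)$. It is enough to treat the cases when $E$ is a torsion free or a torsion module. We repeatedly use that $\Ext^1_\kH$ is right exact in each variable.

Let $E$ be torsion free. In the notation of Lemma~\ref{pres}, set
\[
 W^0=V^0(D),\qquad W^1=V^1(D)\oplus\bigl(V^0(D)/V^0\bigr).
\]
These modules belong to $\add G$, and the kernel of the natural map $W^0\to W^1$ is $E^-\subseteq V^0\subseteq W^0$. The map $\Ext^1_\kH(W^0,V_0)\to\Ext^1_\kH(E^-,E^+)$ is surjective. Choose an extension $0\to V_0\to N\to W^0\to0$ which is mapped to the class of $E$. We get a complex
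\[
 E'=(V_1\to N\to W^1)
\]
in degrees $-1,0,1$, and an isomorphism $H^0(E')\simeq E$ compatible with the maps to $E^-$. It has the subcomplex $U=V_0\oplus W^1[-1]$ with the quotient $W=V_1[1]\oplus W^0$. Both have zero differentials, so they belong to $\gnr G_1$. As $\kH$ is hereditary, there is a split monomorphism $\iota:E\to E'$ inducing the identity on $H^0$. The component $E\to W^0$ of $\beta\iota$ is the composition $E\to E^-\to V^0\to V^0(D)$. It factors through $\sigma_E$ by naturality of $\sigma$. The component $E\to V_1[1]$ factors through $\sigma_E$ because $\sigma_E$ is a monomorphism.

Let now $E$ be torsion and $E_0=\ker\sigma_E$. Then $E_0\in\add G$. Take a presentation $V_1\to V_0\to E/E_0\to0$ from Lemma~\ref{pres}. As $\Ext^1_\kH(V_0,E_0)=0$, the map $V_0\to E/E_0$ lifts to $E$. We obtain an exact sequence
\[
 V_1\to V_0\oplus E_0\to E\to0 .
\]
Let $E'$ be the complex $V_1\to V_0\oplus E_0$ in degrees $-1,0$, and set $U=V_0\oplus E_0$, $W=V_1[1]$. Denote by $j$ the composition $E_0\to U\to E'$ and choose a section $\iota$ of $E'\to E$. The difference $\iota|_{E_0}-j$ comes from a morphism $E_0\to H^{-1}(E')[1]$, which extends to $E$. Subtracting this extension from $\iota$, we can suppose that $\iota|_{E_0}=j$. Then $\beta\iota$ vanishes on $E_0$, so it comes from a morphism $E/E_0\to V_1[1]$. The latter extends along the monomorphism $E/E_0\to E(D)$ induced by $\sigma_E$.
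\end{proof}

\subsection{The general case}

\begin{theorem}\label{rou}
Let $(X,\kA)$ be a non-commutative curve such that $X$ is affine or of finite type over a field. Then
\[
 \dim\Db\kA\le\max\{1,\ell(\kA)\}.
\]
In particular, $\dim\Db\kA\le n$ if $\kA$ is of level $n\ge1$.
\end{theorem}
\begin{proof}
Fix a radical chain of length $n=\max\{1,\ell(\kA)\}$ ending with $\kH$. If $X$ is of finite type over a field, it is open and dense in a reduced projective curve. We extend $\kA$ and the whole chain to this curve by choosing one maximal, hence hereditary, order at each new point. Restriction to $X$ is essentially surjective on bounded derived categories, so it does not increase the dimension. Thus we can suppose that $X$ is affine or projective.

By Proposition~\ref{loewy}, $\kC=\kH\kJ^n$ is an ideal of $\kA$. The quotient $\kA/\kC$ has finite support, so there is an effective Cartier divisor $D$ with $\kA(-D)\subseteq\kC$. Let $G$ be the module given by Proposition~\ref{div} for this divisor. We regard it as an $\kA$-module, set $G'=G\oplus\kA/\kJ$, and claim that $\Db\kA=\gnr{G'}_{n+1}$.

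Truncating a locally projective resolution, we represent an object of $\Db\kA$ by a bounded complex $P$ of torsion free modules. Its subcomplex $E=\kC P$ is a complex of $\kH$-modules. Set $\bar P=P/E$ and consider the triangle
\[
 E\longrightarrow P\longrightarrow\bar P\stackrel{\delta}{\longrightarrow}E[1].
\]
We have $\kJ^n\bar P=0$, and the quotients $\kJ^i\bar P/\kJ^{i+1}\bar P$ are complexes over the semi-simple ring $\kA/\kJ$. Hence $\bar P\in\gnr{G'}_n$. Moreover, $\sigma_{\bar P}=0$ by the choice of $D$, so
\[
 \sigma_E[1]\circ\delta=\delta(D)\circ\sigma_{\bar P}=0 .
\]

Apply Proposition~\ref{div} to $E$ and restrict scalars to $\kA$. Since $\beta\iota$ factors through $\sigma_E$, we get $(\beta\iota)[1]\circ\delta=0$. Complete $\iota[1]\circ\delta$ to a triangle $E'\to P'\to\bar P\to E'[1]$. As $\iota$ splits, $P$ is a direct summand of $P'$. By the octahedral axiom, the cone $C$ of the composition $U\to E'\to P'$ fits into a triangle
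\[
 W\longrightarrow C\longrightarrow\bar P\longrightarrow W[1]
\]
whose last morphism is $(\beta\iota)[1]\circ\delta=0$. So $C\simeq W\oplus\bar P$, and this object lies in $\gnr{G'}_n$ because $n\ge1$. Therefore, $P'$ and $P$ belong to $\gnr{G'}_{n+1}$.
\end{proof}

\section{Lower bounds}\label{s5}

\subsection{Gorenstein points}

Let $X$ be a reduced projective (commutative) curve over a field $k$. Let $x\in X$ be a singular point such that the ring $R=\kO_{X,x}$ is Gorenstein. We set $\Dsg(R)=\Db R/\per R$ and $r=\dim\Dsg(R)$. This number is finite by Theorem~\ref{rou}.

Recall from \citep[Theorem~4.4.1 and Section~6.1]{bu} that, for a Gorenstein local ring, $\Dsg$ is equivalent to the stable category of maximal Cohen--Macaulay modules and to the homotopy category of acyclic complexes of finitely generated free modules. If $P$ is such a complex and $M$ is a bounded complex of finitely generated modules, then $\Hom_{\Dsg}(P,M)$ is the group of homotopy classes of chain maps $P\to M$.

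Let $\tilde R$ be the normalization of $R$. Choose a non-zero-divisor $c$ in the conductor and set $s=c^2$. Then $s$ annihilates all morphisms of $\Dsg(R)$. Indeed, if $L$ is a torsion free $R$-module, then $\tilde RL$ is a direct summand of some $\tilde R^a$, and the multiplication by $s$ on $L$ is the composition
\[
 L\to\tilde RL\to\tilde R^a\xrightarrow{c}R^a\to\tilde R^a\to\tilde RL\xrightarrow{c}L .
\]
The ring $S=R/sR$ is artinian and self-injective. By an \emph{$S$-complex} we mean a bounded complex of finitely generated free $S$-modules. We regard it as a perfect complex on $X$ supported at $x$.

A morphism $\varphi$ is a \emph{$G$-coghost} if $\Hom(\varphi,G[j])=0$ for all $j$. By the ghost lemma \citep[Lemma~4.11]{rou}, a composition of $m$ such morphisms is zero if its target lies in $\gnr G_m$.

\begin{proposition}\label{cyc}
For every $G\in\Db X$ and every integer $b>0$ there are $S$-complexes and chain maps
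\[
 Y_0\xrightarrow{\varphi_1}Y_1\xrightarrow{\varphi_2}\cdots\xrightarrow{\varphi_r}Y_r\xrightarrow{\ \theta\ }Y_0
\]
with the following properties in $\Db X$.
\begin{enumerate}
\item All $\varphi_i$ are $G$-coghosts.
\item $\theta\varphi_r\cdots\varphi_1\ne0$.
\item $\theta$ factors through an $S$-complex concentrated in degrees $\ge b$, and also through an $S$-complex concentrated in degrees $\le-b$.
\end{enumerate}
\end{proposition}
\begin{proof}
Represent $M=\RHom_R(S,G_x)$ by a complex of finitely generated $R$-modules concentrated in degrees $[-w,w]$. For perfect complexes $L$ over $R$ there is a natural isomorphism
\begin{equation}\label{adj}
 \Hom_{\Db X}(L\otimes^{\mathrm L}_RS,G[j])\simeq\Hom_{\Db R}(L,M[j]).
\end{equation}
Set $l=2w+1$ and $M'=\bigoplus_{|j|\le b+rl+w}M[j]$.

We first work in $\Dsg(R)$, realized by acyclic complexes. By the definition of $r$, there is an object $P_r\notin\gnr{M'}_r$. (For $r=0$ we use that $x$ is singular.) For $i=r,\dots,1$ construct triangles
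\[
 P_{i-1}\xrightarrow{f_i}P_i\to(M')^{m_i}\to P_{i-1}[1],
\]
where the components of the second morphism generate the finitely generated $R$-module $\Hom_{\Dsg}(P_i,M')$. Then $\Hom_{\Dsg}(f_i,M')=0$. The cone of $f=f_r\cdots f_1$ lies in $\gnr{M'}_r$, so $P_r$ is not a direct summand of it. Hence $f$ is not null-homotopic. (If $r=0$, then $f$ is the identity.)

Set $a_i=-b-il$ and $b_i=b+(r-i)l$. Let $L_i$ be the brutal truncation of $P_i$ to the degrees $[a_i,b_i]$. As $a_i\le a_{i-1}$ and $b_i\le b_{i-1}$, the components of $f_i$ in degrees $[a_{i-1},b_i]$ define a chain map $g_i:L_{i-1}\to L_i$. We put $Y_i=L_i\otimes_RS$ and $\varphi_i=g_i\otimes1$.

\textit{1.} By \eqref{adj}, we must show that $\gamma g_i$ is null-homotopic for every chain map $\gamma:L_i\to M[j]$. The complex $M[j]$ is concentrated in the interval $I=[-j-w,-j+w]$. If $I$ does not meet $[a_{i-1},b_i]$, then $\gamma g_i=0$. Otherwise $|j|\le b+rl+w$ and $I\subseteq[a_i+1,b_{i-1}-1]$. As $\gamma$ vanishes in degree $a_i$, its extension by zero is a chain map $P_i\to M[j]$. The composition of this map with $f_i$ is null-homotopic by construction. The homotopy vanishes on $P_{i-1}^p$ for $p>b_{i-1}$, since then $p-1\notin I$. So its restriction to the subcomplex $P_{i-1}^{\ge a_{i-1}}$ descends to $L_{i-1}$ and is a null-homotopy of $\gamma g_i$.

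\textit{2.} We denote the reduction modulo $s$ by a bar. The complexes $\bar P_i$ are acyclic. The map $\bar f$ is not null-homotopic. Otherwise, lifting a homotopy, we would find that $f$ is homotopic to $sf'$ for a chain map $f'$, hence to zero.

It follows that the component $\bar f^b$ does not belong to the submodule
\[
 \{dh+h'd\mid h:\bar P_0^b\to\bar P_r^{b-1},\ h':\bar P_0^{b+1}\to\bar P_r^b\}\subseteq\Hom_S(\bar P_0^b,\bar P_r^b).
\]
Indeed, otherwise $\bar f$ would be homotopic to a chain map vanishing in degree $b$. Such a map induces zero on the cokernels of $d^{b-1}$, so it is null-homotopic by the equivalence with the stable category of $S$.

As $S$ is an injective cogenerator, some $S$-linear form on $\Hom_S(\bar P_0^b,\bar P_r^b)$ vanishes on this submodule but not on $\bar f^b$. It can be written as $u\mapsto\tr(\theta^bu)$ for a homomorphism $\theta^b:\bar P_r^b\to\bar P_0^b$. Since the trace pairing is non-degenerate,
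\[
 \theta^bd=0,\qquad d\theta^b=0,\qquad\tr(\theta^b\bar f^b)\ne0 .
\]
Let $\theta:Y_r\to Y_0$ be the chain map with the single component $\theta^b$. The endomorphism $\psi=\theta\varphi_r\cdots\varphi_1$ of $Y_0$ has the single component $\theta^b\bar f^b$. So its alternating trace is non-zero, and $\psi$ is not null-homotopic. If $\psi$ were zero in $\Db X$, the composition $L_0\to Y_0\xrightarrow{\psi}Y_0$ would be zero in $\Db R$, hence null-homotopic. Such a homotopy factors through $L_0/sL_0=Y_0$, which is a contradiction.

\textit{3.} Let $-b<p\le b$ and let $t:\bar P_r^p\to\bar P_0^p$ satisfy $td=0$ and $dt=0$. As $\bar P_0$ is acyclic, $t=dh$ for some $h:\bar P_r^p\to\bar P_0^{p-1}$. So the chain map $Y_r\to Y_0$ with the single component $t$ is homotopic to the one with the single component $t'=-hd$ in degree $p-1$. Again $t'd=0$ and $dt'=-td=0$. By induction, $\theta$ is homotopic to a chain map with a single component in degree $-b$. This map factors through the quotient complex $Y_r^{\le-b}$, while $\theta$ itself factors through the subcomplex $Y_0^{\ge b}$.
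\end{proof}

Let $\La$ be a finite dimensional algebra. A morphism of $\Db\La$ is a \emph{ghost} if it induces zero on all cohomologies. If $\gdim\La=g$, then $\Db\La=\gnr\La_{g+1}$ \citep[Section~2]{kk}, so any composition of $g+1$ ghosts is zero. The next lemma shows that the image of $\theta$ in $\Db\La$ counts as two ghosts.

\begin{lemma}\label{two}
Suppose that a morphism $N\to N'$ in $\Db\La$ factors through an object with cohomologies in degrees $\ge2$, and also through an object with cohomologies in degrees $\le0$. Then it is a composition of two ghosts.
\end{lemma}
\begin{proof}
Replace $N$ by a projective resolution and $N'$ by an injective resolution. Then the morphism is represented by a chain map $u$ with $u^j=0$ for $j\le1$, and by a chain map $v$ with $v^j=0$ for $j\ge1$. Write $u-v=dh+hd$, where $h^j:N^j\to N'^{\,j-1}$. Let $h_+$ consist of the components $h^j$ with $j\ge2$. The chain map $u-(dh_++h_+d)$ vanishes in all degrees except $1$, where it equals
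\[
 t=-h^2d=dh^1 .
\]
So it factors as $N\to(\im t)[-1]\to N'$. The first map is a ghost because $t$ vanishes on cycles. The second is a ghost because $\im t$ consists of boundaries.
\end{proof}

\begin{theorem}\label{low}
Let $X$, $x$ and $r=\dim\Dsg(\kO_{X,x})$ be as above.
\begin{enumerate}
\item $\dim\Db X\ge r+1$.
\item If $\La$ is a finite dimensional $k$-algebra and there is a faithful exact $k$-linear functor $\Phi:\per X\to\Db\La$, then $\gdim\La\ge r+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{1.} Given $G\in\Db X$, choose $b>0$ such that $\Hom(S,G[j])=0$ for $|j|\ge b$, and apply Proposition~\ref{cyc}. An $S$-complex concentrated in degrees $\ge b$ has no non-zero morphisms to $G[j]$ for $j\ge0$. One concentrated in degrees $\le-b$ has none for $j\le0$. Hence $\theta$ is a $G$-coghost too. We obtain a non-zero composition of $r+1$ coghosts with the target $Y_0$, so $Y_0\notin\gnr G_{r+1}$.

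\textit{2.} Set $F(Y)=\Hom_k(H^0(\Phi Y),k)$. This is a contravariant cohomological functor on $\per X$, and $\bigoplus_jF(Y[j])$ is finite dimensional for every $Y$. On a projective scheme over a field every such functor is isomorphic to $\Hom(-,G)$ for some $G\in\Db X$, see \citep[Appendix~A]{bv} and \citep{ba}. Therefore, $\Phi$ maps $G$-coghosts to ghosts.

Let the cohomologies of $\Phi S$ be concentrated in degrees $[-m,m]$. Apply Proposition~\ref{cyc} to this $G$ and $b=m+2$. Then all $\Phi\varphi_i$ are ghosts. The functor $\Phi$ maps $S$-complexes concentrated in degrees $\ge b$ (respectively, $\le-b$) to objects with cohomologies in degrees $\ge2$ (respectively, $\le0$). By Lemma~\ref{two}, $\Phi\theta$ is a composition of two ghosts. As $\Phi$ is faithful, $\Phi(\theta\varphi_r\cdots\varphi_1)$ is a non-zero composition of $r+2$ ghosts. Hence $\gdim\La\ge r+2$.
\end{proof}

\subsection{Concurrent lines}

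Let $k$ be any field and $n\ge1$. In $\mathbb P^{n+1}$ with the coordinates $(x_0:\dots:x_n:z)$ consider the subscheme $X_n$ given by the equations
\[
 x_i(x_i-x_0)=0\qquad(1\le i\le n).
\]

\begin{theorem}\label{sharp}
\begin{enumerate}
\item $X_n$ is a reduced curve, the union of $2^n$ lines through one point. Its level and $\ell(\kO_{X_n})$ are both equal to $n$.
\item $\dim\Db X_n=n$.
\item The least global dimension of a finite dimensional $k$-algebra $\La$ which admits an exact $k$-linear full embedding $\per X_n\to\Db\La$ is $n+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A=k[x_0,\dots,x_n]/(x_i^2-x_0x_i\mid 1\le i\le n)$, and let $\tilde A$ be the ring of functions $\{0,1\}^n\to k[t]$. Map $A$ to $\tilde A$ by $x_0\mapsto t$ and $x_i\mapsto\varepsilon_it$, where $\varepsilon_i$ are the coordinate functions on $\{0,1\}^n$. The square-free monomials in $x_1,\dots,x_n$ generate $A$ as a $k[x_0]$-module. The square-free monomials in $\varepsilon_1,\dots,\varepsilon_n$ form a basis of $\tilde A$ over $k[t]$. Hence the map is injective, $\tilde A$ is the normalization of $A$, and $t^n\tilde A\subseteq A$. So $X_n=\operatorname{Proj}A[z]$ is reduced and consists of $2^n$ lines, which meet only at $o=(0:\dots:0:1)$.

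Let $R\subset\tilde R$ be the local ring of $o$ and its normalization. Let $R'$ be an intermediate ring containing $t^m\tilde R$, where $m\ge1$. As $\rad R'=R'\cap t\tilde R$, we have
\[
 t^{m-1}\tilde R\cdot\rad R'\subseteq t^m\tilde R\subseteq\rad R' .
\]
By induction, the $i$-th ring of the K\"onig chain contains $t^{n-i}\tilde R$. So the level of $X_n$ is at most $n$.

The ring $R$ is a complete intersection of embedding dimension $n+1$ and Krull dimension $1$, i.e.\ of codimension $n$. Therefore, $\dim\Dsg(R)\ge n-1$ by \citep[Theorem~5.4 and Corollary~5.10]{biko}. Theorems~\ref{low} and~\ref{rou} now give
\[
 n\le\dim\Db X_n\le\ell(\kO_{X_n})\le\text{level of }X_n\le n,
\]
which proves \textit{1} and \textit{2}.

Theorem~\ref{low} also gives $\gdim\La\ge n+1$ in \textit{3}. The normalization of $X_n$ is a disjoint union of projective lines, so it has a tilting bundle. Hence the algebra of Theorem~\ref{tilt} attains this bound.
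\end{proof}

\end{document}
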